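\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tLambda}{\widetilde{\Lambda}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A quantitative Lagrangian Conley conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative form of the Lagrangian Conley conjecture. For a 1-periodic Tonelli Lagrangian with global flow on a closed manifold of any dimension, the number of geometrically distinct contractible periodic solutions with integer period at most $T$ grows at least like $T^2/\log T$. This remains true if one counts only the solutions with mean action below a given constant, provided the constant exceeds the infimum of the mean action over contractible loops. This threshold is optimal. If finitely many of these solutions are 1-periodic, then at least $cp$ of them have minimal period $p$ for every large prime $p$, and the same linear bound holds on average along the powers of each prime.
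\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A mechanical system that depends on time with period $1$ may have periodic motions of every integer period, and one would like to know how many of them are forced to exist. We study this question for Tonelli Lagrangians $L:\R/\Z\times TM\to\R$ on a closed manifold $M$, under the usual requirement that the Euler-Lagrange flow be defined for all times.

That there are infinitely many such motions is the Lagrangian counterpart of the Conley conjecture. The original conjecture concerns Hamiltonian diffeomorphisms of tori. After the work of Conley and Zehnder \cite{CZ} and of Salamon and Zehnder \cite{SZ} on the non-degenerate case, it was proved by Hingston \cite{Hi}, and by Ginzburg \cite{Gi} on all closed symplectically aspherical manifolds. On the Lagrangian side, Long \cite{Lo} treated fiberwise quadratic Lagrangians on tori, and Lu \cite{Lu} treated convex Lagrangians of quadratic growth on closed manifolds. The Tonelli case is due to Mazzucchelli \cite[theorem~1.1]{Ma}. His theorem says that, if
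\begin{equation}\label{e:old}
a>\max_{q\in M}\int_0^1L(t,q,0)\,dt
\end{equation}
and the contractible 1-periodic solutions with action below $a$ are finite in number, then for every prime $p$ infinitely many contractible solutions have mean action below $a$ and period a power of $p$. Later, Hein \cite{He} proved the Conley conjecture on cotangent bundles of closed oriented manifolds for Hamiltonians that are quadratic at infinity but need not be convex.

Much less is known about the rate at which periodic orbits appear. Arguments such as those of \cite{Gi,He} produce one simple orbit for each large prime period. This gives about $T/\log T$ periodic \emph{orbits} of period at most $T$, made of about $T^2/\log T$ periodic \emph{points}. The same rate is found throughout the subject, see the survey \cite[section~2.2]{GG} and the more recent papers \cite{Sh,BSWX}. Better bounds are known for surface maps. Motivated by them, Albach, Hryniewicz and Oancea \cite{AHO} asked whether, in every dimension, the number $\mathcal N(T)$ of periodic orbits of period at most $T$ satisfies
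\begin{equation}\label{e:AHO}
\liminf_{T\to\infty}\frac{\log\mathcal N(T)}{\log T}\geq2
\end{equation}
whenever a Hamiltonian diffeomorphism of a closed symplectic manifold has infinitely many periodic orbits.

Related results belong to the theory of subharmonic solutions. For equations of pendulum type, subharmonics of large prime order were found by variational methods in \cite{FW,STT}. Further existence and multiplicity results follow from the Poincar\'e-Birkhoff theorem, for one degree of freedom \cite{BOZ} and for weakly coupled systems \cite{FT}. For certain classes of Hamiltonians on $\R^{2N}$, Tarantello \cite{Ta} counted subharmonics by means of the cyclic symmetry given by time translation. In this paper we use the same symmetry to prove~\eqref{e:AHO} for all Tonelli systems with global flow. At the same time we replace~\eqref{e:old} by the optimal condition.

\subsection{Main result}
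Throughout the paper $M$ is a closed connected manifold of dimension $N\geq1$, and $\tM$ is its universal cover. A solution $\gamma:\R\to M$ of the Euler-Lagrange system is \textbf{contractible $n$-periodic} when its lifts to $\tM$ are $n$-periodic. The least positive integer $n$ with this property is the \textbf{basic period} $\per(\gamma)$. Two solutions are \textbf{geometrically distinct} when they do not differ by an integer time translation. We denote by
\[ P_a(n)\in\{0,1,2,\dots,\infty\} \]
the number of geometrically distinct contractible periodic solutions that have basic period $n$ and mean action less than $a$. Finally, we set
\[
a_0(L):=\inf\left\{\frac1n\int_0^nL(t,\zeta,\dot\zeta)\,dt\ \middle|\ n\in\N,\ \zeta\in C^\infty(\R/n\Z;M)\text{ contractible}\right\}.
\]
The number $-a_0(L)$ is the Ma\~n\'e critical value of the universal cover.

\begin{thm}\label{t:main}
Let $L:\R/\Z\times TM\to\R$ be a smooth Tonelli Lagrangian with global flow, and let $a>a_0(L)$ be such that $P_a(1)<\infty$. Then there exist $c>0$ and $n_0\in\N$ such that
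\begin{equation}\label{e:main}
\sum_{i=1}^j\frac{P_a(p^i)}{p^i}\geq c\,j
\end{equation}
for every prime $p$ and every $j\geq1$ with $p^j\geq n_0$. In particular:
\begin{itemize}
\item[(i)] $P_a(p)\geq c\,p$ for every prime $p\geq n_0$;
\item[(ii)] for every prime $p$, either $P_a(p^i)=\infty$ for some $i\geq1$, or
\[\limsup_{i\to\infty}\frac{P_a(p^i)}{p^i}\geq c.\]
\end{itemize}
\end{thm}

No non-degeneracy is assumed. Constant loops are contractible, so \eqref{e:old} implies $a>a_0(L)$, and hence (ii) contains the theorem of \cite{Ma}. For $L=\frac12|v|^2-U(q)$, for instance, the threshold drops from $-\min U$ to $-\max U$. It cannot be lowered further for any $L$, since no contractible periodic solution has mean action below $a_0(L)$. The hypothesis $P_a(1)<\infty$ cannot be omitted, as the geodesic flow of a flat torus shows. However, it is not needed for the following consequence.

\begin{cor}\label{c:growth}
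Let $L:\R/\Z\times TM\to\R$ be a smooth Tonelli Lagrangian with global flow. Then, for every $a>a_0(L)$,
\[
\liminf_{T\to\infty}\ \frac{\log T}{T^2}\sum_{n\leq T}P_a(n)>0.
\]
\end{cor}

By Legendre duality, these statements have a counterpart on the cotangent bundle.

\begin{cor}[Hamiltonian formulation]\label{c:ham}
Let $\Phi$ be the time-1 map of a smooth Tonelli Hamiltonian $H:\R/\Z\times T^*M\to\R$ with global flow. There exists $c>0$ such that, for every large $T$, the map $\Phi$ has at least $c\,T^2/\log T$ periodic orbits of period at most $T$. If $\Phi$ has finitely many fixed points, then it also has at least $c\,p$ periodic orbits of minimal period $p$ for every large prime $p$.
\end{cor}

Thus \eqref{e:AHO} holds for Tonelli systems. The question of \cite{AHO} itself concerns closed symplectic manifolds, and is not settled here. The orders of magnitude in theorem~\ref{t:main} are those suggested by the pendulum, whose contractible solutions of basic period $n>1$ fill $O(n)$ circles. We do not know whether the factor $\log T$ can be removed from the corollaries.

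The proof does not follow the local homology of an orbit under iteration, as is done in \cite{Lo,Lu,Ma}. We work instead just above the level $a_0(L)$, where the only 1-periodic solutions left are global minimizers. For $n=p^j$, we place the corresponding action sublevel of $n$-periodic loops in $\tM$ between two spheres with linear $\Z_n$-actions. The first sphere maps into the sublevel and has dimension proportional to $n$. Its loops follow curves of almost minimal action, and switch from one curve to another at the zeros of a trigonometric polynomial. The second sphere receives a map from the sublevel, and has one complex coordinate for each periodic orbit that is not 1-periodic. A Borsuk-Ulam theorem then gives~\eqref{e:main}. This scheme breaks down only if there is exactly one 1-periodic minimizer in $\tM$. In that case $M$ is simply connected, and we use the rational homology of its loop space.

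Several ingredients are borrowed. The functional setting is that of Abbondandolo and Figalli \cite{AF} and Mazzucchelli \cite{Ma}. The principle that a bounded cost is negligible in a long period is the one behind Bangert's homotopies \cite{Ba,BK}. Minimax between two lifts of a minimizer goes back to Mawhin and Willem \cite{MW}. The two lemmas of section~\ref{s:BU} are versions of known tools from equivariant critical point theory \cite{AT,Bar,Cr}, and section~\ref{s:simply} adapts ideas of Sullivan \cite{VS} and Gromov \cite{Gr} from the closed geodesic problem. The main new ingredient is the construction of the spheres in section~\ref{s:spheres}.

\subsection{Organization of the paper}
Section~\ref{s:prel} fixes the notation and reduces the problem, in each period, to finite dimension. In section~\ref{s:spheres} we build equivariant spheres of loops with low action. Section~\ref{s:BU} provides the tools that bound the size of such spheres in terms of the periodic orbits. Section~\ref{s:simply} deals with simply connected configuration spaces. These three sections depend only on section~\ref{s:prel}. Theorem~\ref{t:main} and its corollaries are proved in section~\ref{s:proof}.

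\section{Preliminaries}\label{s:prel}

\subsection{Lagrangian setting}
We fix a Riemannian metric on $M$ and put $\T_n:=\R/n\Z$. From now on $L:\T_1\times TM\to\R$ is a smooth function such that:
\begin{itemize}
\item[\textbf{(T1)}] $\partial^2_{vv}L$ is everywhere positive definite;
\item[\textbf{(T2)}] $L(t,q,v)/|v|\to\infty$ as $|v|\to\infty$;
\item[\textbf{(T3)}] all the solutions of the Euler-Lagrange system extend to the whole of $\R$.
\end{itemize}
There is a constant $C(L)$ such that $L(t,q,v)\geq|v|-C(L)$, see \cite[section~6]{Ma}. In particular $a_0:=a_0(L)$ is finite. We lift the metric and the Lagrangian to $\tM$ without changing the notation. The \textbf{mean action} of a Lipschitz $n$-periodic curve $\zeta$, in $M$ or in $\tM$, is
\[
\Act^n(\zeta):=\frac1n\int_0^nL(t,\zeta(t),\dot\zeta(t))\,dt.
\]
All loop spaces carry the uniform topology. The group $\Z_n=\Z/n\Z$ acts on $C(\T_n;M)$ and on $C(\T_n;\tM)$, its generator $\tau$ being the time translation
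\[ (\tau\zeta)(t):=\zeta(t+1). \]
By an \textbf{equivariant map} we always mean a continuous $\Z_n$-equivariant map. For $K>0$ and $b\in\R$, we consider the invariant set
\[
\E^n(K,b):=\big\{\zeta\in C(\T_n;\tM)\ \big|\ \zeta\text{ is $K$-Lipschitz},\ \Act^n(\zeta)<b\big\}.
\]

For $l\in\Z$, we denote by $\C_l$ the complex line on which $\tau$ acts as multiplication by $e^{2\pi\ii l/n}$. The real line $\R$ carries the trivial action. We write $S(W)$ for the unit sphere of a representation $W$, and we call $(\pm1,0)$ the \textbf{poles} of $S(\R\oplus W)$.

\subsection{A finite dimensional model}
A Lagrangian is \textbf{convex quadratic-growth} when its fiberwise Hessian is bounded from below by a positive constant, and its derivatives $\partial^2_{vv}$, $\partial^2_{qv}$, $\partial^2_{qq}$ are bounded by constant multiples of $1$, $1+|v|$, $1+|v|^2$ respectively. We shall use the following two known facts.

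\begin{itemize}
\item[\textbf{(F1)}] (\cite[section~5]{AF}, see also \cite[section~6]{Ma}.) There are smooth 1-periodic convex quadratic-growth Lagrangians $L_R$, for $R>0$, that agree with $L$ on $\{|v|\leq R\}$ and have the following property. For all $n\in\N$ and $b\in\R$ there is $\tilde R=\tilde R(n,b)$ such that, if $R>\tilde R$, every $n$-periodic solution of $L_R$ with mean $L_R$-action at most $b$ has speed at most $\tilde R$.

\item[\textbf{(F2)}] (\cite[sections~3.1 and~3.2]{Ma}.) Let $L'$ be convex quadratic-growth. There are $\epsilon_0,\eta_0>0$ such that two points at distance less than $\eta_0$ are joined, on any time interval of length at most $\epsilon_0$, by a unique $L'$-action minimizer, which depends smoothly on the two points. For an integer $k\geq1/\epsilon_0$, the $n$-periodic loops that are such minimizers on all the intervals $[i/k,(i+1)/k]$ form a manifold, identified with an open subset of $M^{nk}$. The mean $L'$-action is a smooth function on this manifold, and its critical points are smooth solutions of $L'$. At a contractible critical point, the null-space of the Hessian consists of the $n$-periodic solutions of the linearized Euler-Lagrange system. For each $b\in\R$, the closed $b$-sublevel is compact if $k$ is large enough.
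\end{itemize}

\begin{prop}\label{p:model}
Let $n\in\N$, $b\in\R$ and $K>0$. There exist a finite dimensional manifold $\Lambda\subset C(\T_n;M)$ of contractible loops, on which $\Z_n$ acts smoothly by time translation, and a smooth invariant function $f:\Lambda\to\R$ with the following properties.
\begin{itemize}
\item[\textbf{(D1)}] The sublevel $X:=\{f\leq b\}$ is compact.
\item[\textbf{(D2)}] Each critical point $\gamma\in X$ of $f$ is a solution of the Euler-Lagrange system of $L$, satisfies $f(\gamma)=\Act^n(\gamma)$, and has nullity at most $2N$.
\item[\textbf{(D3)}] Let $\tLambda\subset C(\T_n;\tM)$ be the covering of $\Lambda$ formed by the lifts of its loops, and let $f$ also denote the lifted function. There is an equivariant map $\Pi:\E^n(K,b)\to\tLambda$, homotopic to the inclusion within $C(\T_n;\tM)$, such that $f(\Pi(\zeta))\leq\Act^n(\zeta)$ and $\Pi(\zeta)(0)=\zeta(0)$ for all $\zeta$.
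\end{itemize}
\end{prop}

\begin{proof}
Fix $R>\max\{K,\tilde R(n,b)\}$, and apply (F2) to $L'=L_R$ with $k$ large. Let $\Lambda$ be the open and closed subset of contractible loops in the resulting manifold, and let $f$ be the mean $L_R$-action. The group $\Z_n$ acts by cyclic permutations of the coordinates of $M^{nk}$, and it preserves $f$. Properties (D1) and (D2) follow from (F1) and (F2), because the solutions of the linearized system form a space of dimension $2N$.

Since $L_R$ grows at least quadratically, the $n$-periodic loops with mean $L_R$-action at most $b$ are uniformly $\frac12$-H\"older. Take $k$ so large that their restrictions to the intervals $[i/k,(i+1)/k]$ have diameter less than $\eta_0$ and less than half the injectivity radius of $M$. Given $\zeta\in\E^n(K,b)$, project it to $M$ and replace each of these restrictions with the $L_R$-minimizer that has the same endpoints. As $R>K$, the new loop has mean $L_R$-action at most $\Act^n(\zeta)$. Let $\Pi(\zeta)$ be its lift starting at $\zeta(0)$.

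Each restriction lies in the same embedded geodesic ball as its replacement. Hence $\Pi(\zeta)$ agrees with $\zeta$ at all the times $i/k$. It follows that $\Pi(\zeta)\in\tLambda$ and that $\Pi$ commutes with $\tau$. The map $\Pi$ is continuous, since $\Pi(\zeta)$ depends continuously on the points $\zeta(i/k)$. Finally, the distance from $\zeta(t)$ to $\Pi(\zeta)(t)$ is less than the injectivity radius, and the shortest geodesics between these points provide the homotopy.
\end{proof}

We denote by $\tX\subset\tLambda$ the preimage of $X$. Notice that $\Pi$ takes values in $\tX$. If $X$ is not empty, then $f$ attains its minimum at a critical point in $X$, and (D2) gives
\begin{equation}\label{e:fmin}
f\geq a_0.
\end{equation}

\section{Equivariant spheres of loops with low action}\label{s:spheres}

In this section we prove the following statement. Its point is that the dimension of the spheres is allowed to grow linearly with the period.

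\begin{prop}\label{p:spheres}
$ $
\begin{itemize}
\item[(i)] Let $\gamma:\T_m\to\tM$ be a smooth loop with $\Act^m(\gamma)<b$. There exist $K>0$ and $\delta\in(0,1)$ such that, for all integers $n,d$ with $1\leq d\leq\delta n$, there is an equivariant map
\[
S(\C_{l_0+1}\oplus\dots\oplus\C_{l_0+d})\to\E^n(K,b),\qquad\text{where }l_0=\lfloor n/m\rfloor.
\]
\item[(ii)] Let $\gamma_+,\gamma_-:\T_1\to\tM$ be smooth loops with $\Act^1(\gamma_+)=\Act^1(\gamma_-)<b$. There exist $K>0$ and $\delta\in(0,1)$ such that, for all integers $n,d$ with $1\leq d\leq\delta n$, there is an equivariant map
\[
S(\R\oplus\C_1\oplus\dots\oplus\C_d)\to\E^n(K,b)
\]
that sends the poles $(\pm1,0)$ to $\gamma_\pm$.
\end{itemize}
\end{prop}

\subsection{Switching between periodic curves}
Let $\gamma_s:\T_m\to\tM$, with $s$ in a finite set $I$, be smooth loops with the same mean action $\alpha$. Fix a point $q_*\in\tM$. Since $\tM$ is simply connected, there are smooth maps
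\[
u_s:[0,1]\times\T_m\to\tM,\qquad u_s(0,t)=q_*,\quad u_s(1,t)=\gamma_s(t).
\]
Choose constants $K,C_0>0$ such that
\begin{gather*}
|\partial_\rho u_s(\rho,t)|+|\partial_tu_s(\rho,t)|\leq K\quad\text{for all }s,\rho,t,\\
|L(t,q,v)-\alpha|\leq C_0\quad\text{whenever }|v|\leq K.
\end{gather*}
The function $L(t,\gamma_s,\dot\gamma_s)-\alpha$ is $m$-periodic and has mean zero. Therefore
\begin{equation}\label{e:interval}
\int_J\big(L(t,\gamma_s,\dot\gamma_s)-\alpha\big)\,dt\leq mC_0\qquad\text{for every bounded interval }J.
\end{equation}

Now let $n\geq2$ and $D\geq1$ be integers. Let $\theta_\xi$ be a continuous family, with $\xi$ in a compact metric space $\Sigma$, of real trigonometric polynomials of period $n$ and degree at most $D$. We assume that no $\theta_\xi$ vanishes identically. Let
\[
s:\{(\xi,t)\in\Sigma\times\R\ |\ \theta_\xi(t)\neq0\}\to I
\]
be a locally constant function. For $\lambda\geq1$ we define $\rho_\xi:\R\to[0,1]$ and $\zeta_\xi:\R\to\tM$ by
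\begin{align*}
\rho_\xi(t)&:=\min\Big\{1,\ \inf_{t'\in\R}\big(|t-t'|+\lambda|\theta_\xi(t')|\big)\Big\},\\
\zeta_\xi(t)&:=\begin{cases}u_{s(\xi,t)}(\rho_\xi(t),t)&\text{if }\theta_\xi(t)\neq0,\\ q_*&\text{if }\theta_\xi(t)=0.\end{cases}
\end{align*}

\begin{lem}\label{l:switch}
The map $(\xi,t)\mapsto\zeta_\xi(t)$ is continuous, and each $\zeta_\xi$ is $K$-Lipschitz. If $\lambda$ is large enough, then
\[
\frac1n\int_0^nL(t,\zeta_\xi,\dot\zeta_\xi)\,dt\leq\alpha+14\,mC_0\frac Dn,\qquad\forall\xi\in\Sigma.
\]
\end{lem}

\begin{proof}
The function $\rho_\xi$ is 1-Lipschitz and vanishes at the zeros of $\theta_\xi$. Moreover $\|\rho_\xi-\rho_{\xi'}\|_\infty\leq\lambda\|\theta_\xi-\theta_{\xi'}\|_\infty$. Since $u_s(0,\cdot)\equiv q_*$ for every $s\in I$, the map $(\xi,t)\mapsto\zeta_\xi(t)$ is continuous. The curve $\zeta_\xi$ is $K$-Lipschitz on each interval where $\theta_\xi\neq0$, and the zeros of $\theta_\xi$ are isolated. Hence it is $K$-Lipschitz on $\R$.

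Put $U_\xi:=\{t\in\T_n\ |\ |\theta_\xi(t)|<1/\lambda\}$. We claim that, for $\lambda$ large, all the sets $U_\xi$ have measure at most $1$. Indeed, for each $\xi$ there is $\eta>0$ such that $\{|\theta_\xi|<2\eta\}$ has measure at most $1$. This set contains $\{|\theta_{\xi'}|<\eta\}$ for all $\xi'$ near $\xi$, and the claim follows from the compactness of $\Sigma$.

Fix such a $\lambda$. As $n\geq2$, the open set $U_\xi$ is not the whole circle. If it is not empty, then $\theta_\xi$ is not constant, and each component of $U_\xi$ is an arc that starts at a solution of $\theta_\xi=\pm1/\lambda$. There are at most $4D$ such solutions. Let $U_\xi^+$ be the set of points at distance less than $1$ from $U_\xi$. It is a union of at most $4D$ arcs, and has measure at most $1+8D\leq9D$. Its complement in $[0,n]$ consists of at most $4D+1\leq5D$ intervals. On each of them $\rho_\xi\equiv1$ and $\theta_\xi$ does not vanish, so $\zeta_\xi$ coincides there with a single $\gamma_s$. By~\eqref{e:interval},
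\[
\int_0^n\big(L(t,\zeta_\xi,\dot\zeta_\xi)-\alpha\big)\,dt\leq9DC_0+5DmC_0\leq14\,mC_0D.\qedhere
\]
\end{proof}

\subsection{Construction of the spheres}

\begin{proof}[Proof of proposition~\ref{p:spheres}]
In both cases we apply lemma~\ref{l:switch} with $D=md$, where $m=1$ in case (ii). We choose $\delta\in(0,1)$ such that $14\,m^2C_0\delta<b-\alpha$. If $1\leq d\leq\delta n$, then $n\geq2$ and the bound of the lemma is less than $b$. It remains to choose the data so that
\begin{equation}\label{e:equiv}
\zeta_{\tau\xi}(t)=\zeta_\xi(t+1).
\end{equation}
Since $\tau^n\xi=\xi$, this identity also shows that $\zeta_\xi$ is $n$-periodic.

We begin with (ii). Let $I=\{+,-\}$. For $\xi=(\xi_0,\xi_1,\dots,\xi_d)$ in the sphere, put
\[
\theta_\xi(t):=\xi_0+\operatorname{Re}\sum_{l=1}^d\xi_l\,e^{2\pi\ii lt/n},
\]
and let $s(\xi,t)$ be the sign of $\theta_\xi(t)$. We have $\theta_{\tau\xi}(t)=\theta_\xi(t+1)$, and the maps $u_\pm$ are 1-periodic in $t$. This gives~\eqref{e:equiv}. At the poles we have $\theta_\xi\equiv\pm1$, so that $\rho_\xi\equiv1$ and $\zeta_\xi=\gamma_\pm$.

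For (i), let $I=\Z_m$ and $\gamma_s(t):=\gamma(t+s)$. These loops have the same mean action, because $L$ is 1-periodic. We choose one contraction $u$ of $\gamma$, and we set $u_s(\rho,t):=u(\rho,t+s)$. For $\xi=(\xi_{l_0+1},\dots,\xi_{l_0+d})$ in the sphere, put
\[
w_\xi(t):=e^{-2\pi\ii t/m}\sum_{l=l_0+1}^{l_0+d}\xi_l\,e^{2\pi\ii lt/n},\qquad\theta_\xi:=\operatorname{Im}(w_\xi^m).
\]
The function $w_\xi^m$ is a non-zero linear combination of the functions $e^{2\pi\ii\nu t/n}$, where $\nu$ is an integer such that
\[
1\leq m(l_0+1)-n\leq\nu\leq m(l_0+d)-n\leq md.
\]
All these frequencies are positive, so $\theta_\xi$ does not vanish identically. It has period $n$ and degree at most $md$.

If $\theta_\xi(t)\neq0$, then $w_\xi(t)^m$ is not real. Hence there is a unique $s=s(\xi,t)\in\Z_m$ such that $w_\xi(t)$ lies in the open sector
\[
\big\{z\in\C\setminus\{0\}\ \big|\ 2\pi s/m<\arg z<2\pi(s+1)/m\big\},
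\]
and the function $s(\xi,t)$ is locally constant. From $w_{\tau\xi}(t)=e^{2\pi\ii/m}\,w_\xi(t+1)$ we obtain
\[
\theta_{\tau\xi}(t)=\theta_\xi(t+1),\qquad\rho_{\tau\xi}(t)=\rho_\xi(t+1),\qquad s(\tau\xi,t)=s(\xi,t+1)+1.
\]
Therefore, away from the zeros of $\theta_{\tau\xi}$,
\[
\zeta_{\tau\xi}(t)=u\big(\rho_\xi(t+1),\,t+1+s(\xi,t+1)\big)=\zeta_\xi(t+1).
\]
At the zeros both sides are equal to $q_*$. This proves~\eqref{e:equiv}.
\end{proof}

\section{Critical orbits and the Borsuk-Ulam theorem}\label{s:BU}

In this section $n=p^j$, where $p$ is prime and $j\geq1$. We define the \textbf{weight} of a representation $W=\C_{l_1}\oplus\dots\oplus\C_{l_d}$ of $\Z_n$ as
\[
\wt(W):=\gcd(l_1,n)+\dots+\gcd(l_d,n).
\]

\subsection{Maps between representation spheres}
The next lemma is a form of the divisibility of $K$-theoretic Euler classes, see \cite{AT,Bar,Cr}. We include its short proof.

\begin{lem}\label{l:BU}
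Let $W=\bigoplus_\mu\C_{l_\mu}$ and $V=\bigoplus_\nu\C_{k_\nu}$ be finite sums, where no $k_\nu$ is divisible by $n$. Assume that there is an equivariant map $S(W)\to S(V)$, or an equivariant map $S(\R\oplus W)\to S(\R\oplus V)$ that sends $(\pm1,0)$ to $(\pm1,0)$. Then $\wt(W)\leq\wt(V)$.
\end{lem}

\begin{proof}
The first case reduces to the second by suspension. By stereographic projection we then have an equivariant map $g:S^W\to S^V$ between the one-point compactifications, with $g(0)=0$ and $g(\infty)=\infty$.

The representation ring of $\Z_n$ is $\mathcal R=\Z[z]/(z^n-1)$, where $z=[\C_1]$. By the Thom isomorphism in equivariant $K$-theory \cite[section~3]{Se}, the $\mathcal R$-module $\widetilde K_{\Z_n}(S^W)$ is free on one generator $\lambda_W$, whose restriction to the point $0$ is $\prod_\mu(1-z^{l_\mu})$. The same holds for $V$. Write $g^*\lambda_V=y\,\lambda_W$ with $y\in\mathcal R$. We restrict this identity to $0$ and evaluate it at $z=\omega:=e^{2\pi\ii/n}$, obtaining
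\begin{equation}\label{e:euler}
\prod_\nu(1-\omega^{k_\nu})=y(\omega)\prod_\mu(1-\omega^{l_\mu}),\qquad y(\omega)\in\Z[\omega].
\end{equation}
The left-hand side is not zero, so no $l_\mu$ is divisible by $n$.

Let $l$ be an integer not divisible by $n$, and let $h=\gcd(l,n)$. Then $\omega^l$ is a primitive root of unity whose order $n/h>1$ is a power of $p$. Hence $1-\omega^l$ has norm $p$ in the extension $\Q(\omega^l)/\Q$. Since $[\Q(\omega):\Q(\omega^l)]=h$, it has norm $p^h$ in the extension $\Q(\omega)/\Q$. The norm of $y(\omega)$ is an integer. Taking norms in~\eqref{e:euler}, we see that $p^{\wt(W)}$ divides $p^{\wt(V)}$.
\end{proof}

\subsection{Mapping a sublevel to a sphere}
Consider the objects given by proposition~\ref{p:model}, and assume that $X$ is not empty and contains finitely many critical points of $f$. Let $F\subset\tX$ be the set of lifts of those critical points in $X$ that have basic period $1$. Let $\mathcal O$ be the set of $\Z_n$-orbits of the other critical points in $X$. We put
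\begin{equation}\label{e:V}
V:=\bigoplus_{O\in\mathcal O}\C_{n/\per(O)},\qquad\text{so that}\qquad\wt(V)=\sum_{O\in\mathcal O}\frac n{\per(O)}.
\end{equation}
None of the integers $n/\per(O)$ is divisible by $n$. The following lemma is proved by the usual covering argument of Lusternik and Schnirelmann.

\begin{lem}\label{l:LS}
Assume that $f$ is constant on $F$. For every function $\sigma:F\to\{\pm1\}$ there is an equivariant map $\Psi:\tX\to S(\R\oplus V)$ such that $\Psi(x)=(\sigma(x),0)$ for all $x\in F$. If $F=\varnothing$, there is an equivariant map $\Psi:\tX\to S(V)$.
\end{lem}

\begin{proof}
Fix an invariant Riemannian metric on $\Lambda$. The anti-gradient flow $\phi_t$ of $f$ is defined on $X$ for all $t\geq0$, and commutes with $\tau$. The same is true of its lift to $\tX$, which we also denote by $\phi_t$. Choose $\eta>0$ so small that the closed $\eta$-balls around the critical points in $X$ are embedded discs and are pairwise disjoint. Let $c_1<\dots<c_r$ be the critical values of $f$ in $X$, and let $\mathcal B_i$ be the union of the open $\eta$-balls around the critical points at level $c_i$.

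Put $X^c:=X\cap\{f\leq c\}$. By the standard deformation lemmas \cite[chapter~I]{Ch}, there are $\epsilon,T>0$ such that
\begin{align*}
\phi_T(X)&\subset X^{c_r+\epsilon},\\
\phi_T(X^{c_i+\epsilon}\setminus\mathcal B_i)&\subset X^{c_i-\epsilon}&&(1\leq i\leq r),\\
\phi_T(X^{c_i-\epsilon})&\subset X^{c_{i-1}+\epsilon}&&(2\leq i\leq r).
\end{align*}
Set $t_i:=(2r-2i+1)T$. If a point $x\in X$ satisfied $\phi_{t_i}(x)\notin\mathcal B_i$ for all $i$, descending induction would give $\phi_{t_i}(x)\in X^{c_i+\epsilon}\setminus\mathcal B_i$ for all $i$. Then $\phi_{t_1+T}(x)$ would lie in $X^{c_1-\epsilon}$, which is empty. Hence
\begin{equation}\label{e:cover}
\text{for each $x\in X$ there is an $i$ such that }\phi_{t_i}(x)\in\mathcal B_i.
\end{equation}

We divide the critical points in $\tX$ into finitely many \textbf{classes}: the set $F$, if it is not empty, and the preimage $\widetilde O$ of each $O\in\mathcal O$. Each class $\Gamma$ is invariant and lies in a single level $c_{i(\Gamma)}$. We attach to $F$ the summand $\R$ of $\R\oplus V$, and to $\widetilde O$ the summand $\C_{n/\per(O)}$.

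On each class there is an equivariant map $\chi$ to the unit sphere of the attached summand. On $F$, whose points are fixed by $\tau$, we take $\chi=\sigma$. By the definition of basic period, each $\Z_n$-orbit in $\widetilde O$ has exactly $\per(O)$ elements. We pick one point $y$ in each of these orbits, and we set $\chi(\tau^ky):=e^{2\pi\ii k/\per(O)}$.

The open $\eta$-balls $B_y\subset\tLambda$ around the critical points $y\in\tX$ form a locally finite family of disjoint sets, and $\tau B_y=B_{\tau y}$. For each class $\Gamma$, the formula
\[
h_\Gamma(x):=\begin{cases}\big(\eta-\dist(x,y)\big)\,\chi(y)&\text{if $x\in B_y$ for some $y\in\Gamma$},\\0&\text{otherwise}\end{cases}
\]
defines an equivariant map from $\tX$ to the summand attached to $\Gamma$. Let $\Psi_0:\tX\to\R\oplus V$ be the map with components $h_\Gamma\circ\phi_{t_{i(\Gamma)}}$. If $F=\varnothing$, we take its real component to be zero. By~\eqref{e:cover}, the map $\Psi_0$ vanishes nowhere. A point $x\in F$ is fixed by the flow and lies only in the ball $B_x$, so $\Psi_0(x)=(\eta\,\sigma(x),0)$. Thus $\Psi:=\Psi_0/|\Psi_0|$ is the required map.
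\end{proof}

\section{Simply connected configuration spaces}\label{s:simply}

In this section $M=\tM$ is simply connected, and homology has rational coefficients. In this case a linear bound holds in every large period.

\begin{prop}\label{p:simply}
If $M$ is simply connected and $a>a_0$, there is $c>0$ such that $\sum_{l|n}P_a(l)\geq c\,n$ for all sufficiently large $n\in\N$.
\end{prop}

Let $\Omega M$ be the space of loops based at a point $q_0$. By a \textbf{spherical class} we mean the Hurewicz image of an element of $\pi_i(\Omega M)$, with $i\geq1$.

\begin{lem}\label{l:sullivan}
There exist a finite set $\mathcal S\subset H_*(\Omega M)$ of spherical classes and integers $k_0\geq0$, $e\geq2$ with the following property. For each $l\geq1$, some Pontryagin product of elements of $\mathcal S$ has degree $k_0+le$ and has non-zero image in $H_*(C(\T_1;M))$.
\end{lem}

\begin{proof}
Let $(\bigwedge E,d)$ be the minimal model of $M$. The cohomology of $M$ is finite dimensional and is non-zero in degree $N$. Hence $E$ contains a non-zero element of odd degree, for otherwise $d$ would vanish and $H^*(M)$ would be a polynomial algebra. Let $y\in E$ be such an element of the lowest possible degree $e+1$. Let $x_1,\dots,x_r$ be a homogeneous basis of the part of $E$ of degree at most $e$. The $x_i$ have even degree. By minimality $dx_i=0$, and $dy$ is a polynomial in the $x_i$.

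By \cite{VS}, the free loop space has the model $(\bigwedge E\otimes\bigwedge\bar E,D)$. Here $\bar E$ is a copy of $E$ with degrees lowered by one, $Dv=dv$, and $D\bar v=-\beta(dv)$, where $\beta$ is the derivation such that $\beta v=\bar v$ and $\beta\bar v=0$. The projection onto $(\bigwedge\bar E,0)$ is a model for the inclusion of $\Omega M$, so that $H^*(\Omega M)=\bigwedge\bar E$.

We have $D\bar x_i=0$ and $\bar x_i^2=0$, and $D\bar y$ lies in the ideal generated by the $\bar x_i$. Hence $\bar x_1\cdots\bar x_r\,\bar y^{\,l}$ is a cocycle. Its degree is $k_0+le$, where $k_0$ is the degree of $\bar x_1\cdots\bar x_r$. Its restriction $\psi_l\in H^*(\Omega M)$ is non-zero, because $\bar y$ has even degree. It is enough to find a product as in the statement on which $\psi_l$ does not vanish.

Let $g:M\to Y$ be the Postnikov section that is an isomorphism on $\pi_i$ for $i\leq e+1$, with $\pi_i(Y)=0$ for $i>e+1$. Then $\Omega g$ induces an isomorphism in cohomology up to degree $e$. Since $\psi_l$ is a product of classes of degree at most $e$, we have $\psi_l=(\Omega g)^*\psi_l'$ for some non-zero $\psi_l'\in H^*(\Omega Y)$.

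Let $\mathcal S$ consist of the Hurewicz images of finite generating sets of the groups $\pi_i(\Omega M)$, for $1\leq i\leq e$. By the Milnor-Moore theorem \cite[appendix]{MM}, the Pontryagin algebra $H_*(\Omega Y)$ is generated by its spherical classes, and therefore by $(\Omega g)_*\mathcal S$. Since $(\Omega g)_*$ is multiplicative, $\psi'_l$ is non-zero on the image of some product of elements of $\mathcal S$. Then $\psi_l$ is non-zero on that product.
\end{proof}

\begin{proof}[Proof of proposition~\ref{p:simply}]
Fix $b\in(a_0,a)$ and a smooth loop $\gamma:\T_m\to M$ with $\alpha:=\Act^m(\gamma)<b$. Put $q_0:=\gamma(0)$. We represent each element of $\mathcal S$ by a smooth map $S^i\times[0,1]\to M$ that sends $S^i\times\{0,1\}$ to $q_0$. Let $K>0$ bound the speed of $\gamma$ and of all the loops in these finitely many families, and let $C_0>0$ bound $|L-\alpha|$ on $\{|v|\leq K\}$. Choose $\delta\in(0,1)$ such that $2C_0\delta<b-\alpha$.

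Let $n\geq m/\delta$. We may assume that $\sum_{l|n}P_a(l)$ is finite. Then the function $f$ given by proposition~\ref{p:model} has finitely many critical points in $X$.

Consider an integer $k=k_0+le\leq\delta n$, with $l\geq1$. The product given by lemma~\ref{l:sullivan} has $h\leq k$ factors. Let $\Sigma$ be the corresponding product of $h$ spheres, and let $n'$ be the largest multiple of $m$ that does not exceed $n-h$. To each $\xi\in\Sigma$ we associate the $n$-periodic loop $\zeta_\xi$ that follows $\gamma$ on $[0,n']$, rests at $q_0$ on $[n',n-h]$, and then runs through the $h$ loops determined by $\xi$, each in time $1$. This loop is $K$-Lipschitz, and
\[
\Act^n(\zeta_\xi)\leq\alpha+C_0\frac{h+m}n\leq\alpha+2C_0\delta<b.
\]
Since $\gamma$ is contractible, the family $\xi\mapsto\zeta_\xi$ represents the Pontryagin product, up to a rescaling of time. Hence it is a non-trivial $k$-cycle in $C(\T_n;M)$. By (D3), so is the family $\xi\mapsto\Pi(\zeta_\xi)$, which lies in $\{f\leq b'\}$ for some regular value $b'<b$. Thus $H_k(\{f\leq b'\})\neq0$.

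By the Morse inequalities, some critical point in $X$ has non-zero local homology in degree $k$. By the Gromoll-Meyer theorem \cite{GM} (see also \cite[chapter~I]{Ch}), its Morse index $\iota$ and its nullity $\nu$ satisfy $\iota\leq k\leq\iota+\nu$. The numbers $\iota$ and $\nu$ are constant along each $\Z_n$-orbit, and $\nu\leq2N$. So one orbit accounts for at most $2N+1$ values of $k$. Distinct orbits are geometrically distinct solutions, and we conclude that
\[
\sum_{l|n}P_a(l)\geq\frac1{2N+1}\left(\frac{\delta n-k_0}e-1\right).\qedhere
\]
\end{proof}

\section{Proof of theorem~\ref{t:main}}\label{s:proof}

We only need to prove~\eqref{e:main}. Indeed, (i) is the case $j=1$, and (ii) follows by letting $j\to\infty$. We shall use twice the elementary inequality
\begin{equation}\label{e:elem}
\max\{1,j-\kappa\}\geq\frac j{1+\kappa},\qquad\forall j\geq1,\ \kappa\geq0.
\end{equation}

Assume first that $M$ is simply connected. By proposition~\ref{p:simply}, and since $P_a(1)<\infty$, there are $c_1>0$ and $n_0\geq2$ such that
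\[
P_a(p)+\dots+P_a(p^i)\geq c_1p^i\qquad\text{for every prime power }p^i\geq n_0.
\]
Let $p^j\geq n_0$ and $\kappa:=\log_2n_0$. At least $\max\{1,j-\kappa\}$ of the integers $i\in\{1,\dots,j\}$ satisfy $p^i\geq n_0$. Since $\sum_{i\geq l}p^{-i}\leq2p^{-l}$, we obtain
\[
2\sum_{l=1}^j\frac{P_a(p^l)}{p^l}\geq\sum_{i=1}^j\frac{P_a(p)+\dots+P_a(p^i)}{p^i}\geq\frac{c_1\,j}{1+\kappa}.
\]
This is~\eqref{e:main}.

From now on $M$ is not simply connected. Since $P_a(1)<\infty$, we can fix $b\in(a_0,a)$ such that every contractible 1-periodic solution with action at most $b$ has action exactly $a_0$. There are two cases.
\begin{itemize}
\item[(A)] There is no such solution. By the definition of $a_0$, some smooth loop $\gamma:\T_m\to\tM$ satisfies $\Act^m(\gamma)<b$. We take $K$ and $\delta$ from proposition~\ref{p:spheres}(i).
\item[(B)] There is such a solution. Let $\gamma_+$ be one of its lifts, and let $\gamma_-$ be the image of $\gamma_+$ under a non-trivial deck transformation. Then $\gamma_+(0)\neq\gamma_-(0)$ and $\Act^1(\gamma_\pm)=a_0$. We take $K$ and $\delta$ from proposition~\ref{p:spheres}(ii).
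\end{itemize}
The constants $b$, $K$ and $\delta$ do not depend on the period.

Let $n=p^j\geq2/\delta$ and $d:=\lfloor\delta n\rfloor$, so that $\delta n/2\leq d<n$. If $P_a(p^i)=\infty$ for some $i\in\{1,\dots,j\}$, there is nothing to prove. Otherwise we apply proposition~\ref{p:model} to $n$, $b$ and $K$. The sublevel $X$ is not empty, by proposition~\ref{p:spheres} and (D3), and it contains finitely many critical points, by (D2). Let $F$ and $V$ be as in section~\ref{s:BU}. By our choice of $b$ we have $f\equiv a_0$ on $F$, so lemma~\ref{l:LS} applies. Distinct elements of $\mathcal O$ are geometrically distinct solutions with mean action less than $a$. Hence \eqref{e:V} gives
\begin{equation}\label{e:upper}
\wt(V)\leq n\sum_{i=1}^j\frac{P_a(p^i)}{p^i}.
\end{equation}

In case (A) the set $F$ is empty. Put $W:=\C_{l_0+1}\oplus\dots\oplus\C_{l_0+d}$, with $l_0=\lfloor n/m\rfloor$. Proposition~\ref{p:spheres}(i), property (D3) and lemma~\ref{l:LS} provide equivariant maps
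\[
S(W)\longrightarrow\E^n(K,b)\xrightarrow{\ \Pi\ }\tX\xrightarrow{\ \Psi\ }S(V).
\]

In case (B), put $W:=\C_1\oplus\dots\oplus\C_d$ and $x_\pm:=\Pi(\gamma_\pm)$. By (D3), the points $x_+$ and $x_-$ are distinct, are fixed by $\tau$, and satisfy $f(x_\pm)\leq a_0$. By~\eqref{e:fmin} they are minima of $f$, and therefore they belong to $F$. We apply lemma~\ref{l:LS} with a function $\sigma$ such that $\sigma(x_\pm)=\pm1$. Together with proposition~\ref{p:spheres}(ii), this provides equivariant maps
\[
S(\R\oplus W)\longrightarrow\E^n(K,b)\xrightarrow{\ \Pi\ }\tX\xrightarrow{\ \Psi\ }S(\R\oplus V),
\]
whose composition sends $(\pm1,0)$ to $(\pm1,0)$.

In both cases, lemma~\ref{l:BU} implies
\begin{equation}\label{e:compare}
\wt(W)\leq\wt(V).
\end{equation}
It remains to estimate $\wt(W)$ from below. Let $\varphi$ be Euler's totient function. For each integer $l$, the number $\gcd(l,n)$ is the sum of $\varphi(p^i)$ over those $i\in\{0,\dots,j\}$ for which $p^i$ divides $l$. The summands of $W$ are indexed by $d$ consecutive integers, and at least $\lfloor d/p^i\rfloor$ of these are multiples of $p^i$. Hence
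\[
\wt(W)\geq\sum_{i=0}^j\varphi(p^i)\left\lfloor\frac d{p^i}\right\rfloor.
\]
If $p^i\leq d$, the $i$-th term is at least $\frac{p^i}2\cdot\frac d{2p^i}=\frac d4$. Put $\kappa:=\log_2(2/\delta)$. The inequality $p^i\leq d$ holds for $i=0$. It also holds whenever $i\leq j-\kappa$, since then $p^i\leq2^{-\kappa}n=\delta n/2$. So it holds for at least $\max\{1,j-\kappa\}$ values of $i$, and~\eqref{e:elem} gives
\[
\wt(W)\geq\frac d4\cdot\frac j{1+\kappa}\geq\frac{\delta\,n\,j}{8(1+\kappa)}.
\]
Together with~\eqref{e:upper} and~\eqref{e:compare}, this proves~\eqref{e:main} with $c=\delta/(8+8\kappa)$ and $n_0=\lceil2/\delta\rceil$. \qed

\begin{proof}[Proof of corollary~\ref{c:growth}]
If $P_a(1)=\infty$, the sum is infinite. Otherwise, by theorem~\ref{t:main}(i), for $T$ large each prime in $(T/2,T]$ contributes at least $cT/2$ to it. By the prime number theorem, the number of these primes is asymptotic to $T/(2\log T)$.
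\end{proof}

\begin{proof}[Proof of corollary~\ref{c:ham}]
Let $L$ be the Tonelli Lagrangian dual to $H$, and fix $a>a_0(L)$. The Legendre transform conjugates the two flows, so the flow of $L$ is global. Geometrically distinct periodic solutions correspond to distinct periodic orbits of $\Phi$, and the minimal period of the orbit divides the basic period of the solution. The first claim thus follows from corollary~\ref{c:growth}.

If $\Phi$ has finitely many fixed points, then $P_a(1)<\infty$ and theorem~\ref{t:main}(i) applies. It remains to check that, for a large prime $p$, a solution $\gamma$ counted by $P_a(p)$ does not correspond to a fixed point. If it did, $\gamma|_{[0,1]}$ would be a loop representing an element of order exactly $p$ in $\pi_1(M)$. This loop would have length at most $a+C(L)$. Loops of bounded length lie in finitely many free homotopy classes, so this can happen for only finitely many primes.
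\end{proof}

\end{document}
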